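# Uniqueness and locality of equilibrium states of weakly interacting metals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weakly interacting metal is expected to have a single equilibrium state above a temperature that is exponentially small in the inverse coupling. Published proofs of uniqueness require the temperature to exceed a power of the coupling. We prove uniqueness down to a stretched-exponentially small temperature, for lattice fermions in any dimension whose Fermi velocity does not vanish. More precisely, for $|\lambda|\le(\log\beta)^{-\kappa}$ there is exactly one KMS state and its correlations decay exponentially. Every KMS state of a system with a distant defect, of any strength and extent, is locally exponentially close to it. No curvature, convexity or non-nesting of the Fermi surface is assumed. The proof is a unitary renormalization group controlled in operator norm. It uses no angular sectors, and it produces annihilation operators to which the quantum Dobrushin comparison theorem of Becker, Singh and Teufel applies.

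## 1 Introduction

For fermions with a Fermi surface and an interaction of strength $\lambda$, uniqueness of the equilibrium state is expected to fail only at temperatures of order $e^{-c/|\lambda|}$, through superconducting or density-wave order. Within BCS theory this scale is a theorem [FHNS]. For the many-body problem, one would like to show that above such a scale neither boundary conditions nor distant defects can select a second state.

Becker, Singh and Teufel [BST] recently proved a comparison theorem of Dobrushin type for lattice fermions. From it they derive uniqueness of the KMS state, decay of correlations, and a strong form of the principle that local perturbations perturb locally (strong LPPL). For insulators their coupling interval is independent of the temperature. For metals it is $|\lambda|\lesssim\beta^{-N}$ with $N\ge1$.

We obtain the same three conclusions for metals on the interval

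$$|\lambda|\le(\log\beta)^{-\kappa}.$$

The result holds in every dimension and for both signs of the interaction. It covers the three-dimensional Hubbard model at every chemical potential other than the van Hove values, including half filling.

### The method

The comparison theorem needs operators that annihilate the purification of every KMS state and are close in norm to linear fields. In [BST] they are obtained by filtering a field over times of order $\beta$. For $\beta|\lambda|\gg1$ there is no reason for the filtered field to be close to a linear one. We show that suitable operators exist after a quasi-local change of frame.

The frame is built scale by scale. At each scale, a unitary transformation removes the interaction terms that change the free energy of the quasi-particles by more than a small amount. The KMS condition then forces the modes of that scale to be empty, and the interaction terms that involve them can be set aside. At the thermal scale the remaining interaction is small compared with the temperature.

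All errors must be small in *every* equilibrium state, so we estimate them in operator norm. The main estimate is Proposition 6.2. It uses the anticommutation relations to bound sums of odd composite fields by local $\ell^2$ norms instead of $\ell^1$ norms. A Fermi surface in any dimension then has the power counting of two Fermi points.

### Relation to previous work

The renormalization group for Fermi surfaces goes back to [BG, FT]. In two dimensions, angular sectors [FMRT] lead to convergent expansions for $|\lambda|\log\beta$ small and convex Fermi curves [DR, BGM], confirming the criterion of [Sal]. Asymmetric Fermi curves are treated at zero temperature in [FKT]. Sector counting fails in three dimensions [Riv], where a single scale [MR] and the completely convergent contributions [DMR] have been controlled.

These works construct one particular thermodynamic limit. A convergent bulk expansion does not by itself exclude other equilibrium states; see [Bor] for an example in lattice gauge theory. Mixing results for weakly interacting fermions [TZ, RS] concern sufficiently weak coupling at a fixed temperature.

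We take the comparison theorem and the thermal extension from [BST], whose strategy originates with Matsui [Mat]. Unitary elimination of non-resonant terms follows [GW, Weg, DFFR]. Updating the dispersion relation at each scale follows [BGM]. The local $\ell^2$ norm is a variant of that of Agmon and Hörmander [AH].

### Organization

Sections 2 and 3 contain the setting and the results. Section 4 states the construction of the dressed annihilators, and Section 5 deduces the results from it. Sections 6–8 carry out the construction.

## 2 Setting

### 2.1 The CAR algebra

Let $\mathcal A=\mathrm{CAR}(\ell^2(\mathbb Z^d,\mathbb C^m))$, $d\ge1$, with local algebras $\mathcal A_X$, translations $T_x$, parity $\Theta$ and Majorana generators $\gamma_v$ at sites $x_v$. Distances are in the maximum norm. Balls are centered at the origin unless stated otherwise. For odd $F$ put

$$\partial_FA=FA-\Theta(A)F,\qquad \partial_v=\partial_{\gamma_v},\qquad \|A\|_{\rm Lip}=\sum_v\|\partial_vA\|.$$

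For even $B\in\mathcal A_Z$ one has $\|[B,A]\|\le\|B\|\sum_{x_v\in Z}\|\partial_vA\|$ [BST, Lemma A.8]. An even operator $X$, called a *density*, defines the derivation $\delta_X=\sum_y[T_yX,\cdot\,]$.

Write $\psi_\mu$ for the creation and annihilation operators, and $x_\mu$ for their sites. They form an orthonormal basis of the space $\mathcal L$ of *linear fields*, with inner product $\{A^*,B\}$. For a real function $e$ on the Brillouin torus, $\delta_e$ is the commutator with the free Hamiltonian of dispersion $e$. Its restriction $D_e$ to $\mathcal L$ is self-adjoint. It multiplies $a^*(k)$ by $e(k)$ and $a(k)$ by $-e(k)$.

### 2.2 The model and its defects

**Hypothesis 2.1.**

1. The dispersion $e$ is a real trigonometric polynomial, and $\nabla e\ne0$ on $\{e=0\}$.
2. The density $V=V^*$ is local, of degree at most $q\ge4$ in the fields. It is invariant under a compact group $\mathbb G\subset U(m)$ that contains the scalars and acts irreducibly on $\mathbb C^m$.

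The Hubbard model is the case $m=2$, $\mathbb G=U(2)$, $V=n_{0\uparrow}n_{0\downarrow}$. The chemical potential is included in $e$.

Let $\delta=\delta_e+\lambda\delta_V$ with $\lambda\in\mathbb R$, and let $\tau_t=e^{it\delta}$. A *defect* is an even self-adjoint interaction $\Psi$ with $\sup_x\sum_{Z\ni x}|Z|\,\|\Psi(Z)\|<\infty$. Its support $\Sigma$ is the union of the sets $Z$ with $\Psi(Z)\ne0$. Adding $\Psi$ to the Hamiltonian gives a dynamics $\tau^\Psi$.

Constants $C,c>0$ depend only on $d,m,e,V$ and may change from line to line.

## 3 Main results

**Theorem 3.1.** *Assume Hypothesis 2.1. There are constants $\beta_0,M$, and an exponent $\kappa$ depending only on $q$, such that the following holds for $\beta\ge\beta_0$ and $|\lambda|\le(\log\beta)^{-\kappa}$.*

*(i) Uniqueness. The dynamics $\tau$ has exactly one $\beta$-KMS state $\omega$.*

*(ii) Strong LPPL. For every defect $\Psi$ with support $\Sigma$, every $\beta$-KMS state $\nu$ of $\tau^\Psi$, every finite $Y$ and every $A\in\mathcal A_Y$,*
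$$|\nu(A)-\omega(A)|\le\beta^M\|A\|\sum_{y\in Y}e^{-d(y,\Sigma)/\beta^M}.$$

*(iii) Decay of correlations. For finite $X,Y$, $A\in\mathcal A_X$ and $B\in\mathcal A_Y$,*
$$|\omega(AB)-\omega(A)\omega(B)|\le\beta^M\|A\|\|B\|\sum_{x\in X}e^{-d(x,Y)/\beta^M}.$$

No invariance is assumed of the states in (i).

**Corollary 3.2 (Critical temperature).** *For sufficiently small $|\lambda|$, the KMS state is unique at every temperature $T\ge\exp(-|\lambda|^{-1/\kappa})$. In particular, no symmetry is spontaneously broken at these temperatures.*

**Corollary 3.3 (Finite volumes).** *In the setting of Theorem 3.1, restrict the Hamiltonian to a finite set $\Lambda$ and add any even self-adjoint operator supported in $B\subset\Lambda$. After increasing $M$, its Gibbs state satisfies (ii) for $Y\subset\Lambda$, with $\Sigma=\Lambda^c\cup B$.*

**Remark 3.4.** The expected optimal exponent is $\kappa=1$, and the expected decay length is of order $\beta$. We prove neither. Some condition on $e$ is necessary: for $e=0$ the model includes classical lattice gases, whose critical temperature is proportional to $|\lambda|$.

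## 4 Annihilators on the doubled CAR algebra

From now on $\beta$ is large and

$$K=\lceil\log^4\beta\rceil .$$

Exponents in bounds of the form $K^C$ depend only on $q$. We assume that $K^C|\lambda|$ is small for each of the finitely many such exponents that occur. This determines $\kappa$.

### 4.1 The thermal extension and the comparison theorem

Let $\widehat{\mathcal A}$ be the graded tensor product of two copies of $\mathcal A$, and identify $\mathcal A$ with the first copy. Let $\mathsf J$ be the antilinear $*$-automorphism that exchanges the Majoranas of the two copies. Extend $\tau_t$ to $\widehat{\mathcal A}$ so that it commutes with $\mathsf J$.

Write $A[f]=\int f(t)\tau_t(A)\,dt$ and $\hat f(\omega)=\int f(t)e^{i\omega t}dt$. Define

$$u(\omega)=(1+e^{\beta\omega})^{-1/2},\qquad\hat h(\omega)=e^{-\omega^2}u(\omega),\qquad\mathsf F[A]=A[h]+i\,\mathsf J\big((A^*)[h]\big)$$

for odd $A\in\mathcal A$. A contour shift gives $|h(t)|+|h'(t)|\le Ce^{-|t|/\beta}$. The map $\mathsf F$ is linear, commutes with $\tau_t$ and $T_x$, and satisfies $\mathsf J\mathsf F[A]=-i\mathsf F[A^*]$. Define $\mathsf F^\Psi$ in the same way from $\tau^\Psi$.

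Since $e^{\beta\omega/2}\hat h(\omega)=\hat h(-\omega)$, the next statement follows from [BST, Propositions 5.1 and B.5, Lemma B.8, and the proof of Lemma 8.9].

**Proposition 4.1 ([BST]).** *For every defect $\Psi$, the dynamics $\tau^\Psi$ has $\beta$-KMS states. Each such state $\nu$ extends to a state $\hat\nu$ on $\widehat{\mathcal A}$ with $\hat\nu(\mathsf F^\Psi[A]^*\mathsf F^\Psi[A])=0$ for all odd $A$. Moreover, with $C$ independent of $\Psi$,*
$$\|\tau^\Psi_t(\gamma_v)-\tau_t(\gamma_v)\|\le Ce^{C|t|-d(x_v,\Sigma)/C}.\tag{4.1}$$

For a kernel indexed by labels with sites, its *$\xi$-norm* is the supremum of its absolute row and column sums with weight $e^{|x-y|/\xi}$.

**Theorem 4.2 ([BST, Remark 4.3, Lemma 4.8, Theorem 4.9]).** *Let $b_\mu=\frac12\sum_v\mathsf a_{\mu v}\gamma_v$ be the images of the annihilation operators of $\widehat{\mathcal A}$ under a Bogoliubov automorphism. Suppose that $\mathsf a$ has $\xi$-norm at most $C_0$, where $C_0\ge1$. Let $F_\mu=b_\mu+\sum_{Z\ni x_\mu}\Delta_{\mu,Z}$ with odd $\Delta_{\mu,Z}\in\widehat{\mathcal A}_Z$ and*
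$$\sup_z\sum_\mu\sum_{Z\ni z,x_\mu}|Z|\,e^{\operatorname{diam}Z/\xi}\,\|\Delta_{\mu,Z}\|\le\frac1{64m(1+C_0)}.\tag{4.2}$$
*Then there are nonnegative kernels $\mathsf L,\mathsf T$ of $\xi$-norm at most $1+C_0$ with the following properties. First, $\|\partial_{F_\mu}A\|\le\sum_v\mathsf L_{\mu v}\|\partial_vA\|$. Second, let $\varphi$ be a bounded linear functional with $\varphi(1)=0$, and let $(s_\mu)$ be a bounded family such that $|\varphi(F_\mu^*X)|+|\varphi(YF_\mu)|\le s_\mu$ whenever $\|X\|,\|Y\|\le1$. Then*
$$|\varphi(A)|\le\sum_{\mu,v}s_\mu\mathsf T_{\mu v}\|\partial_vA\|.\tag{4.3}$$

In [BST], (4.3) is stated for local $A$. It extends to all $A$ because tracial conditional expectations do not increase $\|\partial_vA\|$.

### 4.2 Flows and a seminorm

A *flow* is an automorphism $e^{is\delta_S}$, where $|s|\le1$ and $S=S^*$ is a density of norm at most $2$ supported in the ball of radius $\beta^2$. Let $\sigma$ be a composition of at most $K$ flows. The Lieb–Robinson bound [NSY] gives

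$$\|\sigma(A)\|_{\rm Lip}\le\beta^C\|A\|_{\rm Lip},\qquad\|\partial_v\sigma(A)\|\le\beta^C\|A\|e^{-d(x_v,\operatorname{supp}A)/\beta^C}.\tag{4.4}$$

Fix a power $\mathsf R=\beta^{M_0}\ge\beta^3$ with the following property. If $A$ is supported in the ball of radius $\beta^2$ and $n\ge\mathsf R/4$, then every such $\sigma(A)$ is within $e^{-\beta n/\mathsf R}\|A\|$ of an operator supported in the ball of radius $n$.

For a vector $\phi$ in any representation of $\widehat{\mathcal A}$, put

$$|\phi|_*=\|\phi\|+e^K\sup e^{-(|t|+n)/(4\mathsf R)}\|\mathsf F[\tau_tA]\phi\|.$$

The supremum runs over $t\in\mathbb R$, $n\ge0$, and odd contractions $A\in\mathcal A$ supported in the ball of radius $n$. Define

$$p(X)=\sup_{\phi\ne0}\|X\phi\|/|\phi|_*.$$

Thus $p(X)$ is small if $X$ nearly annihilates all vectors that nearly satisfy the KMS condition around the origin. The definition gives

$$p(X)\le\|X\|,\quad p(YX)\le\|Y\|p(X),\quad p(\mathsf JX)=p(X),\quad p(T_x\tau_tX)\le e^{(|x|+|t|)/(4\mathsf R)}p(X).\tag{4.5}$$

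A *cutoff at scale $E$* is a function with $n$-th derivative bounded by $C^{n+1}E^{-n}n!^2$ for all $n$. If it is supported in $[-C,C]$, its Fourier transform is $O(e^{-c\sqrt{E|t|}})$.

**Lemma 4.3.** *Let $X\in\mathcal A$ be odd, of norm at most $C$, and within $e^{-K}$ of an operator supported in the ball of radius $\mathsf R$. Then $p(\mathsf F[X])\le\beta^Ce^{-K}$. If $E\ge K^2/\beta$ and $\hat f$ is a cutoff at scale $E$ supported in $[-C,-E/16]$, then also $p(X[f])\le\beta^Ce^{-K}$.*

*Proof.* The first claim follows from the definition of $p$. Put $\hat f_1=e^{\omega^2}\hat f$. By (4.5) and the decay of $f_1$, we have $p(\mathsf F[X[f_1]])\le\beta^Ce^{-K}$.

The two terms of $\mathsf F[X[f_1]]$ filter $X$ with $\hat f(\omega)u(\omega)$ and $\hat f(\omega)u(-\omega)$, respectively. On the support of $\hat f$, the functions $u(\omega)-1$ and $u(-\omega)$ and their first two derivatives are $O(\beta^2e^{-K^2/32})$. Hence $\|\mathsf F[X[f_1]]-X[f]\|\le e^{-K}$. ∎

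### 4.3 The dressed annihilators

**Theorem 4.4.** *There are a composition $\sigma$ of at most $K$ flows of $\widehat{\mathcal A}$ and a translation-covariant Bogoliubov family $(b_\mu)$, with coefficients bounded by $\beta^Ce^{-|x_\mu-x_v|/\beta^C}$, such that*
$$p(\sigma(b_\mu))\le e^{-K/2}\qquad\text{for }x_\mu=0.$$

The proof occupies Sections 6–8.

## 5 Proofs of the results in Section 3

### 5.1 An exact annihilation family

Let

$$Q=\sum_{t,A}\mathsf F[\tau_tA]^*\mathsf F[\tau_tA].$$

Here $t$ runs over the multiples of $e^{-2K}$ with $|t|\le8K\mathsf R$, and $A$ runs over the odd Majorana monomials in the ball of radius $8K\mathsf R$. There are at most $e^{\beta^C}$ terms.

The monomial coefficients of a contraction have $\ell^2$ norm at most one. Times off the grid and pairs with $|t|+n>8K\mathsf R$ each add at most $\|\phi\|$ to $|\phi|_*$. Therefore

$$|\phi|_*\le3\|\phi\|+e^K\langle\phi,Q\phi\rangle^{1/2}.$$

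With $P=\exp(-e^{2K}Q)$, this gives $|P\phi|_*\le4\|\phi\|$. Define

$$F_\mu=b_\mu\big(1-\sigma^{-1}(T_{x_\mu}P)\big).$$

Theorem 4.4 yields $\|F_\mu-b_\mu\|\le4e^{-K/2}$.

By the Lieb–Robinson bound and the decay of $h$, the operator $Q$ is within $\exp(\beta^C-n/\beta^C)$ of a positive even operator supported in the ball of radius $n$. For positive operators, $\|e^{-sQ}-e^{-sQ'}\|\le s\|Q-Q'\|$. Also, for $a\ge1$,

$$\min\{1,e^{a-n/a}\}\le e^{1-n/a^2}.\tag{5.1}$$

Together with (4.4), these facts show that $F_\mu-b_\mu$ is within $\beta^C\min\{e^{-K/2},e^{-n/\beta^C}\}$ of an operator supported within distance $n$ of $x_\mu$.

Decompose $F_\mu-b_\mu$ by conditional expectations onto successive balls around $x_\mu$. If $\xi$ is a sufficiently large power of $\beta$, the left side of (4.2) is at most $\beta^Ce^{-K/4}$, while $C_0\le\beta^C$. Hence Theorem 4.2 applies.

### 5.2 Uniqueness and locality

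*Proof of Theorem 3.1.* Fix a KMS state $\omega$ of $\tau$, and put $\omega'=\hat\omega\circ\sigma$. Since $\hat\omega(T_xQ)=0$, we have $\omega'(F_\mu^*F_\mu)=0$ for all $\mu$.

Let $\nu$ be a KMS state of $\tau^\Psi$, and put $\nu'=\hat\nu\circ\sigma$. The GNS vector of $\hat\nu$ is annihilated by $\mathsf F^\Psi[\tau_t^\Psi T_xA]$. Applying (4.1) to each factor of the monomial $A$ gives

$$\hat\nu(T_xQ)\le\exp\big(\beta^C-d(x,\Sigma)/\beta^C\big).$$

We have $(1-P)^2\le1$ and $(1-P)^2\le e^{2K}Q$. By (5.1), for $\xi$ large enough,

$$\nu'(F_\mu^*F_\mu)^{1/2}\le Ce^{-d(x_\mu,\Sigma)/\xi}.$$

By the Cauchy–Schwarz inequality, $\varphi=\nu'-\omega'$ satisfies the hypothesis of Theorem 4.2 with $s_\mu$ equal to twice this bound. Apply (4.3) to $\sigma^{-1}(A)$ and use (4.4):

$$|\nu(A)-\omega(A)|\le\beta^C\|A\|\sum_xe^{-d(x,\Sigma)/\xi}e^{-2d(x,Y)/\xi}\le\beta^C\|A\|\sum_{y\in Y}e^{-d(y,\Sigma)/\xi}.$$

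This proves (ii). For $\Psi=0$ we can take $s_\mu=0$, which proves (i).

For (iii), put $B'=\sigma^{-1}(B)$ and $\varphi(X)=\omega'(XB')-\omega'(X)\omega'(B')$. Then $\varphi(F_\mu^*X)=0$ and $\varphi(XF_\mu)=\omega'(X\,\partial_{F_\mu}B')$. We may therefore take

$$s_\mu=\|\partial_{F_\mu}B'\|\le\beta^C\|B\|e^{-d(x_\mu,Y)/\xi},$$

and conclude as before. ∎

*Proof of the corollaries.* For $\beta\le\beta_0$ and small $|\lambda|$, uniqueness is [BST, Theorem 3.1(ii)]. Together with Theorem 3.1 this gives Corollary 3.2.

The state of Corollary 3.3, extended by the trace, is a KMS state for a defect supported within a bounded distance of $\Lambda^c\cup B$. ∎

## 6 Operator norms of diagrams

### 6.1 Scales and multipliers

Put $\theta=K^{-20}$, $E_0=2+2\max|e|$, and

$$E_j=E_0\theta^j,\qquad t_j=E_{j+3}^{-1},\qquad r_j=E_{j+4}^{-1},\qquad R_j^2=K^4E_{j-2}.$$

Let $J$ be the largest integer with $E_{J+1}\ge K^2/\beta$. Then $J\le\log\beta$, $t_J\ge K^{18}\beta$ and $r_J\le K^C\beta$.

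The dispersion at scale $j\le J$ will be

$$e_j=e+\sum_{i=-1}^{j-1}\nu_i,\qquad\deg\nu_i\le K^2r_i,\qquad\max|\nu_i|\le K^{-3}r_i^{-1},\tag{6.1}$$

with real trigonometric polynomials $\nu_i$. By Bernstein's inequality, $\|e_j-e\|_{C^1}\le C(J+1)/K$, and $\nabla e_j$ is bounded for $|\operatorname{Im}k|\le(K^2t_j)^{-1}$.

The *shell* at scale $j$ is $\mathcal S_j=\{k:\min_\pm|e_j(\pm k)|\le3E_{j-1}\}$. For a function $g$ on the torus put

$$\mathfrak m(g)=\sup_{\ell\ge1}\ \sup_U\ \ell^{d-1}\int_U|g|,$$

where $U$ runs over cubes of side $1/\ell$. The torus is covered by finitely many fixed cubes on each of which either $|e_j|\ge c$, or one partial derivative of $e_j$ has modulus at least $c$. Fubini's theorem gives

$$\mathfrak m(1_{\mathcal S_j})\le CE_{j-1}.\tag{6.2}$$

This is the only geometric input.

A *multiplier of scale $j$* is a product of at most $K^3$ factors of the following kinds, with $i\le j$:

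- $e^{ik\cdot x}$ with $|x|\le C$;
- $e^{ite_i(\pm k)}$ with $|t|\le t_i$;
- $f(e_i(\pm k))$, where $|f|\le1$ and $f$ is a cutoff at scale $K^{10}/t_i$.

It is a *shell multiplier* if it is supported in $\mathcal S_j$. Each scale below adds $O(K)$ factors, so the limit $K^3$ is never reached.

For a function $\mathsf u$ on $\mathbb Z^d$ with values in a Hilbert space, put

$$\|\mathsf u\|_{\mathcal M}^2=\sup_B\ \ell_B^{-1}\sum_{x\in B}\|\mathsf u(x)\|^2,$$

where $B$ runs over lattice cubes of side $\ell_B\ge1$. Let $\|g\|_{\mathcal M}$ be the norm of convolution with the kernel $\check g$ on these functions.

**Lemma 6.1.**

*(i) A multiplier of scale $j$ satisfies $\sum_{|x|>r_j}|\check g(x)|\le e^{-K^4}$.*

*(ii) If $f$ is supported in a cube of side $\ell$, then $\int|g||\hat f|^2\le C\ell\,\mathfrak m(g)\|f\|_2^2$.*

*(iii) A shell multiplier satisfies $\|g\|_{\mathcal M}\le K^C$.*

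*Proof.* (i) A contour shift bounds the kernel of $e^{ite_i}$ by $\exp((C|t|-|x|)/(K^2t_i))$. Write cutoffs as Fourier integrals. Then each factor has $\ell^1$ norm at most $\beta^C$, and its part outside radius $CK^7t_j$ has $\ell^1$ norm at most $e^{-cK^5}$. Convolving $K^3$ such kernels proves the claim.

(ii) Choose $\chi$ equal to one on the cube, with $|\hat\chi(k)|\le C\ell^d(1+\ell|k|)^{-d-1}$. Since $f=\chi f$, we have $|\hat f|^2\le C|\hat\chi|*|\hat f|^2$. Moreover $|g|*|\hat\chi|\le C\ell\,\mathfrak m(g)$.

(iii) By (ii) and (6.2), convolution followed by restriction to a cube of side $\ell$ has $\ell^2$ operator norm at most $\min\{1,CE_{j-1}\ell\}^{1/2}$. Up to the tail in (i), it involves only a cube of side $\ell+2r_j$. Hence $\|g\|_{\mathcal M}\le C(1+E_{j-1}r_j)^{1/2}$. ∎

### 6.2 The basic estimate

A *diagram of scale $j$* is a finite tree with a distinguished vertex, the *anchor*, together with additional lines, called *loops*, and *legs* attached to its vertices. Legs and ends of lines are called *half-lines*. Every vertex other than the anchor has an even number of half-lines.

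Each line $l$ carries a multiplier $g_l$ of scale $j$. Each leg $f$ carries a shell multiplier $g_f$ and one species $\psi_f$ of creation or annihilation operators. The value of the diagram is

$$\Gamma=\sum_{y:\ y_{\rm anchor}=0}\ \prod_{l=(v,v')}\check g_l(y_v-y_{v'})\ \bigwedge_f(\check g_f*\psi_f)(y_{v(f)}),$$

where $\bigwedge$ is the antisymmetrized operator product. Its *weight* is

$$w_j(\Gamma)=R_j^{\#\text{legs}}\prod_{\text{tree lines}}\max\{1,\|g_l\|_{\mathcal M}\}\prod_{\text{loops}}\mathfrak m(g_l).$$

**Proposition 6.2.** *A diagram with $n$ half-lines satisfies $\|\Gamma\|\le(Cn)^{n/2}w_j(\Gamma)$. If it has exactly two legs, the symbol of the quadratic operator $\sum_yT_y\Gamma$ is bounded by $(Cn)^{n/2}R_j^{-2}w_j(\Gamma)$.*

*Proof.* **Reduction to independent creation operators.** Replace each linear field $A$ by $A+iA'$, where $A'$ is its copy in a second CAR algebra. These operators anticommute with each other and are, up to a factor $\sqrt2$, creation operators over $\mathcal L$. Taking the trace over the second algebra is contractive, and it turns their product into the antisymmetrized product of the $A$'s.

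Write each loop kernel as $\langle\mathsf u(y),\mathsf u'(y')\rangle$, where both vectors are functions of $k$ of modulus $|g_l|^{1/2}$. Replace its two ends by creation operators of $\overline{\mathsf u(y)}$ and $\mathsf u'(y')$ in two new one-particle spaces. The product of the pair states $(|00\rangle+|11\rangle)/\sqrt2$ returns the kernel, up to a factor $\pm\frac12$.

We now have a tree whose leaves are creation operators. The $n'\le n$ leaves coming from legs share one space. Place them instead in $n'$ orthogonal copies of it. Compression to the Fock space of the diagonal subspace returns the original operator times $(n')^{-n'/2}$; this is the second quantization of a contraction, as in [Eva]. At the cost of $(Cn)^{n/2}$, we may thus assume that all leaves lie in mutually orthogonal spaces.

**Odd fields.** The subtree below any tree line has an odd number of leaves, and so defines an odd field $\Phi(x)$. Say that $\Phi$ has *constant* $M$ if there is a positive operator-valued kernel $\mathcal K$, with values in the even algebra of its leaves, such that

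$$\pm\big(\{\Phi(x),\Phi(y)^*\}\big)_{x,y}\le\mathcal K,\qquad\|1_B\mathcal K1_B\|\le M^2\ell_B\quad\text{for all cubes }B.$$

Since $\|X\|^2\le\|\{X,X^*\}\|$, this implies

$$\Big\|\sum_{x\in B}f(x)\Phi(x)\Big\|\le M\ell_B^{1/2}\|f\|_2,\qquad\|\Phi(x)\|\le M.\tag{6.3}$$

By Lemma 6.1(ii), a leaf coming from a leg has constant $CE_{j-1}^{1/2}\le R_j$. A leaf coming from a loop has constant $C\mathfrak m(g_l)^{1/2}$.

Factor $\mathcal K(x,y)=G(x)G(y)^*$. The bound on $\mathcal K$ says that $\|G(\cdot)\phi\|_{\mathcal M}\le M\|\phi\|$ for every vector $\phi$. Hence $\check g*\Phi$ has constant $\|g\|_{\mathcal M}M$.

**Products.** Let $\Phi=\Phi_1\Phi_2\Phi_3$ be the pointwise product of odd fields with disjoint sets of leaves. Put

$$a_i(x,y)=\Phi_i(x)\Phi_i(y)^*,\qquad k_i(x,y)=\{\Phi_i(x),\Phi_i(y)^*\}.$$

For different $i$ these kernels act on different tensor factors. With entrywise products,

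$$\{\Phi(x),\Phi(y)^*\}=a_1a_2a_3+\prod_{i=1}^3(k_i-a_i)=\sum_{\emptyset\ne I\subset\{1,2,3\}}\pm\prod_{i\in I}k_i\prod_{i\notin I}a_i .$$

The term without an anticommutator has cancelled, because the number of factors is odd.

An entrywise product is a compression of a tensor product, and each $a_i$ is a positive kernel. We may therefore take $\mathcal K=\sum_{I\ne\emptyset}\prod_{i\in I}\mathcal K_i\prod_{i\notin I}a_i$. On a cube $B$, bound one factor $\mathcal K_i$ in each term by $M_i^2\ell_B$ times the identity kernel. Only the diagonal entries of the other two factors then remain, and each is bounded by the square of the corresponding constant. Thus $\Phi$ has constant $\sqrt7M_1M_2M_3$. Iteration covers any odd number of factors.

**Conclusion.** Work from the leaves to the anchor, and apply the second bound in (6.3) to each factor at the anchor. This proves the first claim.

For the second claim, let $\mathcal C(x-y)$ be the kernel between the vertices carrying the two legs. Root the tree at the first of them and delete its leg. Replace the other leg by $\mathsf u(y)$ times a fixed new creation operator, where $\mathsf u$ is scalar. This leaf has constant $\|\mathsf u\|_{\mathcal M}$. By (6.3),

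$$\Big|\sum_{x\in B}f(x)(\mathcal C*\mathsf u)(x)\Big|\le C^nR_j^{-2}w_j(\Gamma)\,\ell_B^{1/2}\|f\|_2\|\mathsf u\|_{\mathcal M}.$$

Take $\mathsf u=\bar f=e^{ik\cdot x}1_B$, divide by $|B|$, and let $\ell_B\to\infty$. ∎

### 6.3 Truncated series and normal forms

A polynomial in the fields of degree $O(K)$ is *tiny* if its coefficients have $\ell^1$ norm at most $e^{-cK^3}$. It is *localized* if they have $\ell^1$ norm $e^{O(K^2)}$ and it is supported, up to a tiny polynomial, in the ball of radius $\beta^2$.

A *series* is a formal sum $X=\sum_{n=0}^Kz^nX_n$, where $X_n$ is an absolutely convergent linear combination or integral of diagrams with at most $2qn+1$ half-lines. Put

$$\|X\|_j=\sum_n\rho^n\,\inf\,(\text{total weight of a representation of }X_n),\qquad\rho=K^{2q}.$$

An *interaction series* is even and self-adjoint, with $X_0=0$. A *test series* is odd. Its term $X_0$ is a linear field $(\check g*\psi)(0)$ of weight $R_j$, where the multiplier $g$ need not be supported in the shell.

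Operations on series are performed modulo $z^{K+1}$. When a series is used as an operator, we set $z=1$.

**Lemma 6.3.** *The following statements hold, also with $\rho$ replaced by $4^{-q}\rho$, and also when orders up to $2K$ are retained.*

*(i) $\|X_n\|\le e^{-n}\|X\|_j$ for $n\ge1$. If $\|X\|_j\le\beta^C$, then $X$ is localized.*

*(ii) For an interaction series $X$ and any series $A$, $\ \|\delta_XA\|_j\le K^CE_j^{-1}\|X\|_j\|A\|_j$.*

*(iii) The free evolution $e^{it\delta_{e_j}}$, $|t|\le t_j$, does not increase weights.*

*Proof.* (i) follows from Proposition 6.2 and Lemma 6.1(i). For (iii), the free evolution only multiplies the leg symbols by phases.

For (ii), Wick's rule writes a product of antisymmetrized monomials as a sum over contractions $\frac12\{\cdot,\cdot\}$ between them. In the commutator there is at least one contraction. Make the first contraction a tree line and the others loops, and keep the anchor of $A$.

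The new lines carry shell multipliers, and each can be chosen in at most $CK^2$ ways. By Lemma 6.1(iii), the tree line changes the weight by a factor at most $K^CR_j^{-2}$. By (6.2), each loop changes it by a factor at most $CE_{j-1}R_j^{-2}\le K^{-4}$. Summing proves (ii). ∎

We will integrate free evolutions against kernels bounded by $\beta^Ce^{-c\sqrt{E_{j+2}|t|}}$. The $\ell^1$ norm of a diagram grows at most like $(\beta+|t|)^{CK}$ in the largest time $t$ that it contains. The diagrams containing a time $|t|>t_j$ therefore add up to a tiny polynomial. Algebraic identities will refer to the full integrals, and bounds in $\|\cdot\|_j$ hold after discarding a tiny polynomial. We also discard a tiny polynomial when a localized density is used to generate a flow. These errors are far smaller than the errors $e^{-K}$ that we keep.

**Lemma 6.4 (Normal form).** *Let $\delta_0$ be a translation-invariant quadratic derivation. Let $\mathsf A,\mathsf G$ be order-preserving linear maps on interaction series with*
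$$i\delta_0\mathsf G=\mathsf A-1,\qquad\|\mathsf A\|\le1,\qquad\|\mathsf G\|\le g.$$
*Let $W$ be an interaction series with $\|W\|_j\le1$ and $\eta:=K^CgE_j^{-1}\|W\|_j\le\frac1{10}$, for a sufficiently large $C$. Then there is an interaction series $X$ with $\|X\|_j\le(1+\eta)\|W\|_j$ such that $S=\mathsf GX$, $Y=\mathsf AX$ and the flow $\zeta$ generated by $S$ satisfy*
$$\|\zeta^{-1}(\delta_0+\delta_W)\zeta(A)-(\delta_0+\delta_Y)A\|\le\beta^Ce^{-K}\|A\|_{\rm Lip}.\tag{6.4}$$
*For a test series $A$ with $\|A\|_j\le K^C$, the operator $\zeta^{\pm1}(A)$ is within $\beta^Ce^{-K}$ of the truncated series $e^{\pm i\delta_S}A$, whose norm is at most $2\|A\|_j$.*

*Proof.* Put $\mathfrak a=-i\delta_{\mathsf GX}$ and solve

$$X=e^{\mathfrak a}W-\sum_{n\ge1}\frac{\mathfrak a^n}{(n+1)!}(1-\mathsf A)X.\tag{6.5}$$

Since $\mathfrak a$ raises the order, iteration from $X=W$ stops after $K$ steps. By Lemma 6.3(ii), it preserves the stated bound on $X$.

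Let $\zeta_s$ be the flow at time $s$. For a series $A$, the derivative of $\zeta_s(e^{s\mathfrak a}A)$ is $\zeta_s(O_s)$, where $O_s$ consists of the orders above $K$ in $i\delta_Se^{s\mathfrak a}A$. By Lemma 6.3, $O_s$ is localized and $\|O_s\|\le Ce^{-K}\|A\|_j$. Integration, with either sign of $S$, gives the last assertion. The same argument applies to densities.

The derivation $\zeta^{-1}(\delta_0+\delta_W)\zeta-\delta_0$ has density

$$\zeta^{-1}(W)+\int_0^1\zeta_{-s}(i\delta_0S)\,ds.$$

Replacing $\zeta_{-s}$ by $e^{s\mathfrak a}$ turns this into $\mathsf AX$, by (6.5). The errors are integrals of derivations $\zeta_{-s}\delta_O\zeta_s$ with $O$ as above. By (4.4), they satisfy the bound in (6.4). ∎

## 7 Removal of the modes above the thermal scale

### 7.1 Energy transfer and empty modes

At scale $j$ write $D=D_{e_j}$. The kernels of a polynomial are elements of $\bigwedge^n\mathcal L$, so each leg has a spectral value $\omega_i$ for $D$. The polynomial has *transfer* in a set $I$ if its kernels are supported where $\sum_i\omega_i\in I$. Transfers add under products and under $(X,A)\mapsto\delta_XA$.

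We also use normal ordering with respect to the Fermi sea of $e_j$, in which legs with $\omega_i<0$ stand on the right. Reordering commutes with the free evolution and so preserves transfers.

Fix a cutoff $0\le\vartheta\le1$ at scale one, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Put

$$c^E_\mu=\vartheta(D/E)\psi_\mu,\qquad N_E=e^{-2K}+\sum_\mu\mathsf w(x_\mu)\,(c_\mu^E)^*c^E_\mu,\qquad\mathsf w(x)=\frac{e^{-|x|/\mathsf R}}{(1+|x|/\mathsf R)^{d+1}}.$$

Thus $N_E$ counts particles and holes of energy above $E$ near the origin. Since $\mathsf w*\mathsf w\le C\mathsf R^d\mathsf w$,

$$\sum_x\mathsf w(x)T_xN_E\le\beta^CN_E,\qquad T_yN_E\le CN_E\quad(|y|\le\mathsf R).\tag{7.1}$$

**Lemma 7.1.** *Let $E\ge E_{j+1}$. Let $P$ have degree at most $5qK$ and norm at most $\beta^C$, and let it be localized with $4\beta^2$ in place of $\beta^2$. Suppose that its normal-ordered kernels vanish unless $\min_i\omega_i\le-8E$. Then*
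$$P^*P\le\beta^CN_E.$$
*The support condition holds if $P$ has transfer at most $-K^2E$. The operator $N_E$ may be formed with either $e_j$ or $e_{j+1}$.*

*Proof.* The kernels are unchanged by multiplication with $1-\prod_i(1-\vartheta(\omega_i/4E))$. Telescoping this product gives, up to a tiny polynomial,

$$P=\sum_{|x_\mu|\le5\beta^2}P_\mu c_\mu^{4E},\qquad\sum_\mu\|P_\mu\|\le e^{O(K^2)}.$$

Let $B$ be the ball of radius $6\beta^2$. On $\mathcal L$, consider the positive finite-rank operator $\mathcal T=\vartheta(D/E)1_B\vartheta(D/E)$, formed with the dispersion used in $N_E$. Choose orthonormal eigenvectors $c_i$ for its eigenvalues in $[\frac12,1]$. They lie in the negative spectral subspace of $D$, so they satisfy the CAR for annihilation operators. The projection $\Pi=\prod_ic_ic_i^*$ obeys

$$1-\Pi\le\sum_ic_i^*c_i\le2\sum_{x_\mu\in B}(c^E_\mu)^*c_\mu^E\le CN_E.$$

For $|x_\mu|\le5\beta^2$, the field $c_\mu^{4E}$ is fixed by $\vartheta(D/E)$. By Lemma 6.1(i), it is fixed by $1_B$ up to $e^{-K^4}$. It therefore lies within $Ce^{-K^4}$ of the span of the $c_i$. Hence $\|P\Pi\|\le e^{-K}$, and

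$$\|P\phi\|\le e^{-K}\|\phi\|+\|P\|\,\|(1-\Pi)\phi\|.\qquad∎$$

Let now $P$ be an odd localized polynomial of degree at most $2qK+1$, with norm at most $\beta^C$ and transfer at most $KE$. Then

$$P^*N_{K^3E}P\le\beta^CN_E,\qquad N_{K^3E}\le\beta^CN_E.\tag{7.2}$$

The second inequality follows from Lemma 7.1 for $c_\mu^{K^3E}$ and from (7.1). For the first, apply the lemma to $c_\mu^{K^3E}P$ when $|x_\mu|\le3\beta^2$. For the remaining $\mu$, the two factors anticommute up to a tiny error, and the second inequality applies.

### 7.2 The induction

Put $\eta_j=\beta^{C_*j^2}e^{-K}$. The constant $C_*$ is chosen last, so that $\beta^{C(j+1)}\eta_j\le\eta_{j+1}$ for each constant $C$ in the proof below.

**Proposition 7.2.** *For $0\le j\le J$ there are a composition $\alpha_j$ of $j$ flows of $\mathcal A$, a dispersion $e_j$ satisfying (6.1), an interaction series $W_j$ and a density $Z_j$ with the following properties.*

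*(a) $\alpha_j^{-1}\delta\alpha_j=\delta_{e_j}+\delta_{W_j}+\delta_{Z_j}+\mathcal E_j$, where $\|\mathcal E_jA\|\le\beta^{Cj}e^{-K}\|A\|_{\rm Lip}$.*

*(b) $W_j$ is $\mathbb G$-invariant. Its diagrams of order $n$ have at least four legs and at most $qn$ half-lines. It satisfies $\varepsilon_j:=E_j^{-2}\|W_j\|_j\le K^C|\lambda|$. For $j\ge1$ it has transfer in $[-2E_{j+1},2E_{j+1}]$.*

*(c) $Z_j$ is a sum of $j$ localized polynomials of norm at most one, each transported by at most $j$ flows, and $Z_j^*Z_j\le\beta^{Cj}N_{K^3E_j}$.*

*(d) $p(\alpha_j(c_\mu^{E_j}))\le\eta_j$ for $x_\mu=0$.*

Part (d) says that the modes above $E_j$ are empty. Part (c) says that the terms set aside vanish on vectors in which these modes are empty.

*Proof.* Write $V$ in antisymmetrized form. By Schur's lemma, the quadratic part of $\lambda V$ defines a scalar dispersion $\nu_{-1}$. Let $W_0$ be $z$ times its part of degree at least four. Take $\alpha_0=\mathrm{id}$ and $Z_0=0$. Since $c^{E_0}_\mu=0$, all assertions hold for $j=0$.

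Assume them at scale $j$. Steps 1–3 are valid also for $j=J$.

**Step 1: normal form.** Choose an even probability density $\varphi(t)=E_{j+2}\varphi_0(E_{j+2}t)$ such that $\hat\varphi_0$ is a cutoff supported in $[-1,1]$. With $\tau_t^0=e^{it\delta_{e_j}}$, put

$$\mathsf A=\int\varphi(t)\tau^0_t\,dt,\qquad\mathsf G=\int\operatorname{sgn}(t)\Big(\int_{|t|}^\infty\varphi\Big)\tau_t^0\,dt.$$

Integration by parts gives $i\delta_{e_j}\mathsf G=\mathsf A-1$. Moreover $\|\mathsf A\|\le1$ and $\|\mathsf G\|\le C/E_{j+2}$.

Lemma 6.4 gives $\mathbb G$-invariant series $S,Y$ and a flow $\zeta$, with

$$\|Y\|_j\le(1+K^C\varepsilon_j)\,\varepsilon_jE_j^2.$$

The series $Y$ has transfer in $[-E_{j+2},E_{j+2}]$. For $j\ge1$, (6.5) shows that $S_n$ has transfer of modulus at most $2nE_{j+1}$. Put $\alpha_{j+1}=\alpha_j\zeta$.

**Step 2: the effective dynamics.** Let $U_t=\exp it(\delta_{e_j}+\delta_Y)$ act on test series. The Dyson expansion and Lemma 6.3 give

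$$\|U_tA-\tau^0_tA\|_j\le K^C\varepsilon_j\|A\|_j\qquad(|t|\le t_j).\tag{7.3}$$

Let $A=g(D)\psi_\mu$ with $x_\mu=0$, where $g$ is a cutoff at scale $E_{j+1}$ supported in $(-\infty,E_j]$. We claim that

$$p\big(\tau_t\alpha_{j+1}(A)-\alpha_{j+1}(U_tA)\big)\le\beta^{C(j+1)}\eta_j\qquad(|t|\le t_j).\tag{7.4}$$

By (a), (6.4) and Lemma 6.3(i), the $s$-derivative of $\tau_{t-s}\alpha_{j+1}(U_sA)$ equals

$$-i\,\tau_{t-s}\,\alpha_j\big(\delta_{Z_j}\zeta(U_sA)\big)$$

up to an error of norm $\beta^{C(j+1)}e^{-K}$. This proves the claim for $j=0$, since $Z_0=0$.

Let $j\ge1$. With an error of the same size, we may keep only the translates $T_yZ_j$ with $|y|\le\mathsf R$. We may then replace $\zeta(U_sA)$ by the truncated series $P=e^{i\delta_S}U_sA$, whose transfer is at most $2E_j$. By (c), (7.1) and (7.2),

$$[T_yZ_j,P]^*[T_yZ_j,P]\le\beta^{C(j+1)}N_{E_j}.$$

By (d) and (4.5), $\langle\phi,\alpha_j(N_{E_j})\phi\rangle\le\beta^C\eta_j^2|\phi|_*^2$. Sum over $y$ and integrate over $s$, using (4.5) for $\tau_{t-s}$. This proves (7.4).

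**Step 3: the next modes are empty.** Take $A=\vartheta(4D/E_{j+1})\psi_\mu$. Choose a cutoff $\hat f$ at scale $E_{j+1}$, equal to one on $[-2E_0,-E_{j+1}/8]$ and supported in $[-3E_0,-E_{j+1}/16]$.

A Dyson term of $U_tA$ with $n$ commutators is a superposition of functions $t^ne^{it\omega}$, where $\omega$ is a convex combination of the intermediate transfers. These transfers lie within $KE_{j+2}$ of $[-E_0,-E_{j+1}/4]$, where $\hat f$ is identically one. The terms with $n\ge1$ therefore integrate to zero against $f$, and

$$\int f(t)\,U_tA\,dt=A.$$

The times $|t|>t_j$ make a tiny contribution. Lemma 4.3 bounds $p(\alpha_{j+1}(A)[f])$, so (7.4) gives $p(\alpha_{j+1}(A))\le\beta^{C(j+1)}\eta_j$.

Any linear field with spectrum in $(-\infty,-E_{j+1}/2]$ is fixed by $\vartheta(4D/E_{j+1})$. It is therefore the combination of translates of these fields $A$ with its own coefficients. By (4.5),

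$$p(\alpha_{j+1}(A'))\le\eta_{j+1}\tag{7.5}$$

for every localized linear field $A'$ with this spectral support and $\|A'\|\le C$. By (6.1), this includes the fields in (d) at scale $j+1$.

**Step 4: restriction to the next shell.** Let $0\le\chi\le1$ be an even cutoff, equal to one on $[-1,1]$ and supported in $[-2,2]$. Define $\mathbb EY$ by multiplying every leg of the *normal-ordered* kernels of $Y$ by $\chi(\omega/E_j)$. This preserves transfers, self-adjointness and $\mathbb G$-invariance.

Passing to normal order and back expresses $\mathbb E$ on antisymmetrized monomials. It is a sum over contractions with symbol $\pm\frac12(1-\chi(\omega/E_j)^2)\operatorname{sgn}\omega$, and the remaining legs are multiplied by $\chi(\omega/E_j)$. On diagrams these contractions are new loops, each with $\mathfrak m\le CE_{j-1}$.

Discard the constant part of $\mathbb EY$. By Schur's lemma, its quadratic part defines a real scalar dispersion. Up to a tiny error, this is a trigonometric polynomial $\nu_j$ of degree at most $K^2r_j$. Proposition 6.2 gives $\max|\nu_j|\le C\varepsilon_jE_j$. Thus $e_{j+1}=e_j+\nu_j$ satisfies (6.1).

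Let $W_{j+1}$ be the part of $\mathbb EY$ with at least four legs. Its legs lie in $\mathcal S_{j+1}$, and its transfer with respect to $e_{j+1}$ has modulus at most $2E_{j+2}$.

For a diagram with at least four legs, replacing $R_j$ by $R_{j+1}$ multiplies the weight by at most $\theta^2$. Each new loop then contributes at most $CK^2E_{j-1}R_{j+1}^{-2}=CK^{-2}$, including the choice of its legs. Therefore

$$\varepsilon_{j+1}\le(1+CK^{-2})(1+K^C\varepsilon_j)\,\varepsilon_j.$$

Since $J\le K$, all $\varepsilon_j$ are at most $2\varepsilon_0$. This proves (b).

**Step 5: the terms set aside.** Put

$$Z_{j+1}=\zeta^{-1}(Z_j)+Y-\mathbb EY.$$

Then (a) follows from (6.4) and (4.4).

On the support of a normal-ordered kernel of $Y-\mathbb EY$, some leg has $|\omega_i|\ge E_j$, while $|\sum_i\omega_i|\le E_{j+2}$. Hence $\min_i\omega_i\le-E_j/(4qK)$. Lemma 7.1 applies with $E=K^3E_{j+1}$.

For $j\ge1$, the operator $\zeta^{-1}(c_\mu^{K^3E_j})$ is within $\beta^Ce^{-K}$ of a test series with transfer at most $-K^3E_j/2$. Lemma 7.1 and (7.1) give

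$$\zeta^{-1}(N_{K^3E_j})\le\beta^CN_{K^3E_{j+1}}.$$

These two bounds prove (c). ∎

## 8 Proof of Theorem 4.4

Apply Steps 1–3 above at $j=J$. Put $\alpha=\alpha_{J+1}$, $D=D_{e_J}$ and $E=E_{J+1}$. Extend $\alpha$ to $\widehat{\mathcal A}$ so that it commutes with $\mathsf J$; this replaces each generator $S$ by $S-\mathsf JS$.

Call an operator *null* if its seminorm $p$ is at most $\beta^C\eta_{J+1}$. Since $J\le\log\beta$, this bound is $\exp(O(\log^3\beta)-K)\le e^{-K/2}$.

### 8.1 Polynomial annihilators

For $A\in\mathcal L$, define

$$b[A]=u(D)A+i\,\mathsf J\big(u(D)A^*\big),\qquad b_\mu=b[\psi_\mu].$$

Up to an on-site change of basis, this is the free thermal family of [BST, Section 5.3] for the dispersion $e_J$. The identity $u(\omega)^2+u(-\omega)^2=1$ shows that the $b_\mu$ satisfy the CAR and that

$$A=b[u(D)A]+b[u(D)A^*]^*,\qquad\mathsf Jb[A]=-i\,b[A^*].\tag{8.1}$$

Hence they generate $\widehat{\mathcal A}$ and form a Bogoliubov family. Their symbols are bounded and analytic for $|\operatorname{Im}k|\le\beta^{-2}$, which gives the required decay.

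Fix $\mu$ with $x_\mu=0$. Split $\psi_\mu=A_<+A_>$ with $A_<=\chi(D/E)\psi_\mu$.

The part of $u(D)A_>$ with positive spectrum has norm $O(e^{-K^2/2})$. The part with negative spectrum is covered by (7.5). The same holds for $A_>^*$, and $p$ is $\mathsf J$-invariant. Hence $\alpha(b[A_>])$ is null.

For the low modes, put $A'=e^{D^2}A_<$. By Lemma 4.3, $\mathsf F[\alpha(A')]$ is null. Since $t_J\ge K^{18}\beta$, we may restrict its time integrals to $|t|\le t_J$. By (7.4), we may then replace $\tau_t\alpha$ by $\alpha U_t$. The term of order zero is $\alpha(b[A_<])$, up to a tiny error. We obtain a test series $B_\mu$ on $\widehat{\mathcal A}$, without a term of order zero, such that

$$\alpha(G_\mu)\text{ is null},\qquad G_\mu:=b_\mu+B_\mu.\tag{8.2}$$

By (7.3), $\|B_\mu\|_J\le K^C|\lambda|R_J$. Define $G_\mu$ at other sites by translation.

Use (8.1) to express every leg of $B_\mu$ through the fields $b,b^*$. Each leg becomes a sum of two legs with shell multipliers. The resulting factor two per leg is absorbed by replacing $\rho$ with $4^{-q}\rho$.

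### 8.2 A last normal form

Let $\delta_{\mathcal N}$ be the commutator with $\sum_\mu b_\mu^*b_\mu$, and let $\delta_{\mathcal G}$ be the commutator with $\sum_\mu G_\mu^*G_\mu$. Their difference has density

$$\sum_{x_\mu=0}\big(b_\mu^*B_\mu+B_\mu^*b_\mu+B_\mu^*B_\mu\big).$$

Expand these products by Wick's rule, merging the two anchors and making all contractions loops.

The anchor of each diagram of $B_\mu$ carries only one tree line, whose multiplier is supported in the shell. After summation over translations, we may therefore insert a shell multiplier on the leg $b_\mu$ or $b_\mu^*$ without changing the derivation. A diagram of order $n\ge1$ now has at most $qn+2\le2qn$ half-lines. Consequently

$$\delta_{\mathcal G}=\delta_{\mathcal N}+\delta_{\mathcal W},\qquad\|\mathcal W\|_J\le K^C|\lambda|E_J,$$

for an interaction series $\mathcal W$, up to an error $\beta^Ce^{-K}\|\cdot\|_{\rm Lip}$ from the orders above $K$.

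Each diagram is an eigenvector of $\delta_{\mathcal N}$ with an integer eigenvalue, its *charge*. Let $\mathsf A$ be the projection onto charge zero. Let $\mathsf G$ vanish on charge zero and multiply charge $n\ne0$ by $i/n$. Lemma 6.4, with $g=1$, gives a flow $\zeta'$ and a series $Y'$ of charge zero.

Put $\sigma=\alpha\zeta'$. For $x_\mu=0$, define test series by

$$A_0=b_\mu,\qquad A_{n+1}=\delta_{Y'}A_n.$$

They have charge $-1$ and norm at most $R_J$. Since $\delta_{Y'}$ raises the order, $A_{K+1}=0$.

Let $X_n=\sigma(A_n)$, and put

$$\mathcal H=\sum_{|x_{\mu'}|\le\mathsf R}\alpha(G_{\mu'}^*G_{\mu'})\ge0.$$

By (8.2) and (4.5), $\mathcal H$ is null. The terms of $\delta_{\mathcal G}$ with $|x_{\mu'}|>\mathsf R$ contribute less than $e^{-K}$ on $\zeta'(A_n)$. Hence (6.4) gives

$$X_n=X_{n+1}-[\mathcal H,X_n]+O(\beta^Ce^{-K}).$$

Apply this identity to a vector $\phi$ and take the real part of the inner product with $X_n\phi$. The term $-\langle X_n\phi,\mathcal HX_n\phi\rangle$ is nonpositive and can be dropped. This leaves

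$$\|X_n\phi\|\le\|X_{n+1}\phi\|+\|X_n\|\,\|\mathcal H\phi\|+\beta^Ce^{-K}\|\phi\|.$$

Summing over $0\le n\le K$ shows that $X_0=\sigma(b_\mu)$ is null. Since $\sigma$ is a composition of $J+2\le K$ flows, Theorem 4.4 follows. ∎
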